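\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\BF}{{\mathbb F}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\univ}{{\mathrm{univ}}}
\newcommand{\unr}{{\mathrm{unr}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\numberwithin{equation}{section}

\begin{document}

\title[Fontaine--Mazur over the cyclotomic $\BZ_p$-extension]
{On the unramified Fontaine--Mazur conjecture over the cyclotomic
$\BZ_p$-extension}
\author{Claude}
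\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\subsection{}
Fix an odd prime $p$. Call a continuous Galois representation {\it almost
unramified\,} if it ramifies at only finitely many places and the inertia
groups above $p$ have finite image. Fontaine and Mazur conjectured that an
almost unramified $p$-adic representation of the Galois group of a number field
has finite image (\cite{FM}, Conjecture 5a). We study the same problem over the
cyclotomic $\BZ_p$-extension of a number field. A representation over such a
field need not descend to any number field, so modularity theorems do not apply
to it. Assuming a local condition at $p$ and the vanishing of a
$\mu$-invariant, we solve the problem for totally odd representations of rank
2. This gives unconditional new cases of Ozaki's non-freeness conjecture.

Throughout, $k$ is a finite field of characteristic $p$, $O:=W(k)$, and $\cC$
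is the category of complete Noetherian local $O$-algebras with residue field
$k$. The reduction of a representation $\rho$ over $A\in\cC$ is denoted by
$\bar\rho$. For a number field $F$ we denote by $F_\infty$ its cyclotomic
$\BZ_p$-extension and by $F_n$ the layer of degree $p^n$.

\subsection{Question} \label{question}
{\it Let $A\in\cC$ be a domain of characteristic $0$, e.g., the ring of
integers of a $p$-adic field. Let $\rho:G_{F_\infty}\to GL(d,A)$ be almost
unramified. Does the image of $\rho$ have an abelian subgroup of finite
index?}

\medskip

One cannot ask for finite image. If a finite extension $K$ of $F$ has positive
$\lambda$-invariant, then $G_{K_\infty}$ has unramified characters of infinite
order, and these can be induced to $G_{F_\infty}$.

\subsection{} \label{boston}
Over number fields, Boston (\cite{Bo}, Conjecture 2) extended the conjecture of
Fontaine and Mazur to all coefficient rings in $\cC$. For a number field $L$
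and a representation $\bar r:G_L\to GL(d,k)$ his conjecture predicts the
following.

\medskip

\noindent {\bf Conjecture B$(\bar r)$.} Every almost unramified lift
$r:G_L\to GL(d,A)$ of $\bar r$, $A\in\cC$, has finite image.

\medskip

For $L$ totally real and $\bar r$ totally odd of rank 2, this was proved under
mild hypotheses by Allen and Calegari \cite{AC}; see \ref{ACproof} for the
statement. They use the modularity theorem of Pilloni and Stroh \cite{PS},
which extends that of Buzzard and Taylor \cite{BT}. For $L=\BQ$, Luo \cite{Lu}
has recently proved the odd rank 2 case of Boston's conjecture without
hypotheses on the residual image.

Unramified pro-$p$ extensions of $F_\infty$ are the subject of non-abelian
Iwasawa theory, see \cite{Oz,Mi,Sh}. Ordinary deformation rings over $F_\infty$
were studied in \cite{Hi,BC}. I know of no earlier result that answers
Question \ref{question} for a general class of representations which do not
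descend to a number field.

\subsection{} \label{conditions}
We impose two conditions on $\bar\rho:G_{F_\infty}\to GL(d,k)$.

\medskip

(loc) For each place of $F_\infty$ above $p$, only scalar matrices commute with
the image of its decomposition group.

($\mu$) The group of everywhere unramified classes in
$H^1(G_{F_\infty},\ad^0\bar\rho)$ is finite.

\medskip

The field cut out by $\ad\bar\rho$ has the form $K_\infty$ for a number field
$K$. By inflation and restriction, ($\mu$) holds if the Iwasawa
$\mu$-invariant of $K$ vanishes. This is conjectured for all $K$ and known for
$K$ abelian over $\BQ$ \cite{FW}.

\subsection{Main Theorem} \label{main}
{\it Let $F$ be totally real, let $A\in\cC$ be a domain of characteristic $0$,
and let $\rho:G_{F_\infty}\to GL(2,A)$ be almost unramified and totally odd.
Suppose that $\bar\rho$ satisfies {\rm (loc)} and $(\mu)$ and is absolutely
irreducible on $G_{F_\infty(\zeta_p)}$. If $p\le 5$, suppose also that the
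image of $\bar\rho$ has order prime to $p$. Then the image of $\rho$ has an
abelian subgroup of finite index. More precisely, either $\rho$ has finite
projective image, or over an algebraic closure of $\Frac A$ it is induced from
a character of a subgroup of index $2$.}

\medskip

No restriction is placed on the finite set of ramified places prime to $p$, or
on the monodromy there.

The theorem follows from a statement valid in any rank and over any number
field. A representation $G_{F_\infty}\to GL(d,k)$ extends to $G_{F_n}$, with
the same image, for large $n$. Two such extensions agree after increasing $n$.
So $\bar\rho|_{G_{F_n}}$ makes sense for large $n$.

\subsection{Theorem} \label{reduction}
{\it Let $F$ be any number field and let $\rho$ be as in \ref{question}, with
$p\nmid d$. Suppose that $\bar\rho$ is absolutely irreducible and satisfies
{\rm (loc)} and $(\mu)$. If {\rm B}$(\bar\rho|_{G_{F_n}})$ holds for all large
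$n$, then the Zariski closure of the image of $\rho$ has commutative identity
component.}

\medskip

The proof also makes the theorem of Allen and Calegari uniform in the tower.
Fix $\bar\rho:G_F\to GL(2,k)$ and a finite set $S$ of places of $F$ prime to
$p$. Let $R_n^{\unr}$ be the universal ring for those deformations $r$ of
$\bar\rho|_{G_{F_n}}$ for which $F_n(r)/F_n(\bar\rho)$ is unramified outside
$S$.

\subsection{Corollary} \label{uniform}
{\it Let $F$ be totally real, $p\ge 7$, and $\bar\rho$ totally odd. Suppose
that $\bar\rho|_{G_{F_\infty}}$ satisfies {\rm (loc)} and $(\mu)$ and that its
image contains $SL(2,\BF_p)$. Then one power of $p$ annihilates $R_n^{\unr}$
for all $n$.}

\subsection{} \label{ozaki}
For a number field $K$ let $G(K)$ be the Galois group of the maximal unramified
pro-$p$ extension of $K_\infty$. Ozaki conjectured that $G(K)$ is never a
non-abelian free pro-$p$ group (see \cite{Fu2}, \S4). Fujii \cite{Fu1} deduced
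this from Greenberg's generalized conjecture when $p$ splits completely in $K$.
Further cases and criteria are in \cite{Sh,It,Fu2,Yan}. Our method applies when
the decomposition groups at $p$ are large, and it assumes no form of
Greenberg's conjecture.

Let $F$ be totally real and let $K/F$ be a totally complex Galois extension
with group $\Delta\subset PGL(2,k)$ of order prime to $p$. Assume that
\begin{equation} \label{noncyclic}
\parbox{.82\textwidth}{neither $\Gal(K(\zeta_p)/F(\zeta_p))$ nor any
decomposition group of $K/F$ above $p$ is cyclic.}
\end{equation}
Let $W$ be the 3-dimensional adjoint representation of $\Delta$. It is
irreducible if $\Delta$ is $A_4$, $S_4$ or $A_5$. It is the sum of a character
and an irreducible plane if $\Delta$ is dihedral of order $>4$. It is the sum
of the three nontrivial characters if $\Delta=(\BZ/2)^2$.

Let $S$ be a finite set of places of $F$ prime to $p$. Let $G$ be the Galois
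group of the maximal pro-$p$ extension of $K_\infty$ unramified outside $S$.
For a $k[\Delta]$-module $V$ put
\[ h^i(V):=\dim_k\,(H^i(G,\BF_p)\otimes V)^\Delta . \]
Thus $h^1(V)$ and $h^2(V)$ count the generators and the relations of $G$ of
type $V$.

\subsection{Theorem} \label{relations}
{\it In the situation of \ref{ozaki} suppose that $\mu(K)=0$. Then
\[ h^2(W)\ge h^1(W)-\max_\varepsilon h^1(\varepsilon), \]
where $\varepsilon$ runs through the $1$-dimensional summands of $W$, and the
maximum is $0$ if there are none.}

\medskip

The next statement needs no hypothesis on $\mu$.

\subsection{Corollary} \label{nonfree}
{\it Let $K/F$ be as in \ref{ozaki}. Suppose that $\Cl(K)\otimes k$ contains a
direct summand of $W$ of dimension $\ge 2$. Then $G(K)$ is not a free pro-$p$
group. Neither is $G(K'')$, for any finite Galois extension $K''/K$ of degree
prime to $p$.}

\medskip

{\bf Example.} Let $K$ be an imaginary biquadratic field with a single prime
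above $p$ and with $K\cap\BQ(\zeta_p)=\BQ$. If $p$ divides the class numbers of
two quadratic subfields of $K$, then $G(K)$ needs at least two generators and
is not free. For $p=3$ one can take $K=\BQ(\sqrt{-31},\sqrt{-87})$. There are
infinitely many such fields for every odd $p$. Indeed, by \cite{Yam} there are
infinitely many imaginary quadratic fields with class number divisible by $p$
in which $p$ is inert, and infinitely many in which it ramifies.

\subsection{} \label{method}
The group $\Gal(F_\infty/F)$ acts on a deformation ring $R$ of $\bar\rho$, and
we show that its periodic points in characteristic 0 are dense. Over function
fields, the use of Frobenius-periodic points of deformation rings to study all
local systems is due to de Jong \cite{dJ} and Drinfeld \cite{Dr}; see also
\cite{EK}. They obtain points of characteristic 0 from the flatness of a finite
complete intersection (\cite{dJ}, \S3.14; \cite{Dr}, Lemma 2.8). That argument
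needs a smooth ambient space, and our $R$ is in general obstructed. We replace
it by Theorem \ref{fixed}, which allows arbitrary singularities.

The second point is that a periodic point gives a representation of $G_{F_n}$
which could have infinite inertia at $p$. Condition (loc) rules this out.

\subsection{Remark}
I do not answer Question \ref{question} when (loc) fails, and I cannot remove
($\mu$), which makes $R$ Noetherian. Nothing is claimed for coefficients of
characteristic $p$. Ozaki's conjecture is proved only for the fields in
\ref{nonfree}.

\section{Outline of the proof} \label{outline}

Here we derive \ref{main}, \ref{reduction} and \ref{uniform} from Theorem
\ref{fixed}, proved in \S\ref{singular}, and from four lemmas, proved in
\S\ref{lemmas}. Theorem \ref{relations} and its corollary are treated in
\S\ref{last}.

\subsection{} \label{prelim}
Let $\rho$ be as in \ref{reduction} and let $\delta$ be the Teichm\"uller lift
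of $\det\bar\rho$. As $p\nmid d$, the character $\delta^{-1}\det\rho$ has a
unique $d$-th root with values in $1+\fm_A$, and this root has the same kernel.
Twisting by its inverse, we may assume that $\det\rho=\delta$.

Each finite place of $F$ has finitely many extensions to $F_\infty$. The kernel
of $\rho$ meets each inertia group above $p$ in an open subgroup. Hence there
is a finite Galois extension $M/F$ such that, over $M_\infty=MF_\infty$, the
representation $\bar\rho$ is trivial and $\rho$ is unramified above $p$. Choose
a finite set $S$ of places of $F$, prime to $p$, outside of which
$\rho|_{G_{M_\infty}}$ is unramified.

\subsection{} \label{setup}
The constructions that follow depend only on $\bar\rho$, $M$ and $S$. Replacing
$(F,M)$ by $(F_m,MF_m)$ for a large $m$, we may assume that
$M\cap F_\infty=F$ and that all places of $M$ above $p$ are totally ramified in
$M_\infty$. Then $\Gal(M/F)=\Gal(M_\infty/F_\infty)$, and we use this to extend
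$\bar\rho$ and $\delta$ to $G_F$. We may also assume that
B$(\bar\rho|_{G_{F_n}})$ holds for all $n\ge 0$.

Let $\Omega$ be the maximal pro-$p$ extension of $M_\infty$ unramified outside
$S$. It is Galois over $F$. Put $H:=\Gal(\Omega/F_\infty)$. The representation
$\rho$ factors through $H$.

\subsection{Lemma} \label{noeth}
{\it The group $H^1(H,\ad^0\bar\rho)$ is finite.}

\subsection{} \label{action}
So there is a universal deformation $\rho^{\univ}:H\to GL(d,R)$ of $\bar\rho$
with determinant $\delta$, and $R\in\cC$. The ring $R$ is topologically
generated over $O$ by the traces of $\rho^{\univ}$ (see \cite{Ma}).

For a place $u$ of $\Omega$ above $p$ let $\Gamma_u$ be its inertia group in
$\Gal(\Omega/M)$. Since $\Omega/M_\infty$ is unramified at $u$ and $M_\infty/M$
is totally ramified there, $\Gamma_u$ maps isomorphically onto
$\Gal(F_\infty/F)$. Fix one such place $u_0$ and a topological generator
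$\gamma$ of $\Gamma_{u_0}$.

As $\bar\rho(\gamma)=1$, the map $h\mapsto\rho^{\univ}(\gamma h\gamma^{-1})$ is
again a deformation of $\bar\rho$. It defines an automorphism $\varphi$ of $R$.
Put $\varphi_n:=\varphi^{p^n}$, and let $\fa_n\subset R$ be the ideal generated
by all $\varphi_n(a)-a$, $a\in R$.

\subsection{Lemma} \label{descent}
{\it (a) For every $a\in R$ the sequence $\varphi_n(a)$ converges to $a$.

(b) The representation $\rho^{\univ}\bmod\fa_n$ extends to an almost unramified
lift $G_{F_n}\to GL(d,R/\fa_n)$ of $\bar\rho|_{G_{F_n}}$.}

\subsection{Lemma} \label{jordan}
{\it There is an integer $N\ge1$ depending only on $d$, equal to $60$ for
$d=2$, with the following property. If $\rho^{\univ}\bmod\fa_n$ has finite
image, then $R/\fa_n$ is finite over $O$, and the matrices $\rho^{\univ}(h)^N$,
$h\in H$, commute with each other over $(R/\fa_n)[1/p]$.}

\subsection{Theorem} \label{fixed}
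{\it Let $R$ be any ring in $\cC$, and let $\varphi_n$ be $O$-algebra
automorphisms of $R$ with $\varphi_n(a)\to a$ for all $a\in R$. Let $\fa_n$ be
the ideal generated by all $\varphi_n(a)-a$. Suppose that each $R/\fa_n$ is
finite over $O$. If $f\in R$ vanishes in $(R/\fa_n)[1/p]$ for all $n$, then $f$
is nilpotent in $R[1/p]$.}

\subsection{Proof of Theorem \ref{reduction}} \label{conclusion}
By \ref{descent}(b) and B$(\bar\rho|_{G_{F_n}})$, the hypothesis of
\ref{jordan} holds for every $n$. Let $\fc\subset R$ be the ideal generated by
the entries of the matrices
\[ \rho^{\univ}(g^Nh^N)-\rho^{\univ}(h^Ng^N),\qquad g,h\in H. \]
By \ref{descent}(a) and \ref{jordan}, Theorem \ref{fixed} applies to each
element of $\fc$. Since $\fc$ is finitely generated,
\begin{equation} \label{key}
p^b\fc^{\,a}=0\quad\mbox{for some integers } a,b\ge 1 .
\end{equation}
The homomorphism $R\to A$ defined by $\rho$ therefore kills $\fc$. So $N$-th
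powers commute in the image of $\rho$, and hence in its Zariski closure
$\mathbf H$ over $\Frac A$. In characteristic 0 the $N$-th power map of
$\mathbf H^0$ is dominant, because its differential at the identity is
invertible. Thus $\mathbf H^0$ is commutative. \hfill\qedsymbol

\subsection{Lemma} \label{AC}
{\it Let $L$ be a totally real number field. Let $\bar r:G_L\to GL(2,k)$ be
totally odd and absolutely irreducible on $G_{L(\zeta_p)}$. If $p\le5$, suppose
that its image has order prime to $p$. Then {\rm B}$(\bar r)$ holds.}

\subsection{Proof of Theorem \ref{main}}
Lemma \ref{AC} applies to $\bar\rho|_{G_{F_n}}$ for large $n$, so $\mathbf H^0$
is commutative by \ref{reduction}. As $\rho$ is absolutely irreducible,
$\mathbf H^0$ is a torus. If it consists of scalars, the projective image of
$\rho$ is finite. Otherwise $\mathbf H$ permutes the two eigenlines of
$\mathbf H^0$ transitively, and $\rho$ is induced. \hfill\qedsymbol

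\subsection{Proof of Corollary \ref{uniform}}
Carry out \ref{setup} starting from $M=F(\bar\rho)$ and the given $S$. Since
$SL(2,\BF_p)$ is perfect, it lies in the image of $G_{F_\infty(\zeta_p)}$. So
\ref{AC} applies and (\ref{key}) holds. For $p\ge7$ the $60$-th powers of the
two elementary unipotent matrices in $SL(2,\BF_p)$ do not commute. Hence
$\fc=R$ and $p^bR=0$.

Restrict the universal representation over $R_n^{\unr}$ to $G_{F_\infty}$ and
twist it as in \ref{prelim}. The result factors through $H$. This gives a ring
homomorphism $R\to R_n^{\unr}$, so $p^bR_n^{\unr}=0$. \hfill\qedsymbol

\section{Fixed points in the presence of singularities} \label{singular}

In this section we prove Theorem \ref{fixed}. The essential case is that of a
domain.

\subsection{Proposition} \label{domain}
{\it Let $A\in\cC$ be a domain of characteristic $0$, and let $\varphi_n$ be
$O$-algebra automorphisms of $A$ with $\varphi_n(a)\to a$ for all $a$. Define
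$\fa_n$ as in \ref{fixed} and suppose that each $A/\fa_n$ is finite over $O$.
Let $f\in A$ be nonzero. Then for all large $n$ the image of $f$ in
$(A/\fa_n)[1/p]$ is nonzero.}

\medskip

A given point of characteristic 0 is almost fixed by $\varphi_n$. We perturb
the fixed point equation so that this point becomes a solution, and then follow
the solution back to the unperturbed equation. The proof is completed in
\ref{endproof}.

\subsection{} \label{coordinates}
Extend $p$ to a system of parameters $p,x_1,\ldots,x_s$ of $A$. Then $A$ is
finite over its subring $\Lambda:=O[[x_1,\ldots,x_s]]$. Choose $y\in A$
generating $\Frac A$ over $\Frac\Lambda$. Let $P\in\Lambda[Y]$ be its monic
minimal polynomial and put $j:=P'(y)\ne0$. Since $\Lambda$ is normal, Euler's
formula for the dual basis of $1,y,y^2,\ldots$ gives
\begin{equation} \label{euler}
jA\subset\Lambda[y]\simeq\Lambda[Y]/(P).
\end{equation}
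Put $B:=A[[t_1,\ldots,t_s]]$ and $\ft:=(t_1,\ldots,t_s)B$. The ring $B$ is a
complete local domain of dimension $2s+1$.

The next lemma is a form of the Tougeron--Elkik implicit function theorem
(cf.\ \cite{El}).

\subsection{Lemma} \label{perturb}
{\it There is a local $O$-algebra homomorphism $\psi:A\to B$ such that
$\psi(x_i)=x_i+j^3ft_i$ for all $i$ and $\psi(a)-a\in jf\ft$ for all $a\in A$.}

\begin{proof}
The first formula defines $\psi$ on $\Lambda$, and
$\psi(a)-a\in j^3f\ft$ for $a\in\Lambda$. Let $P^\psi\in B[Y]$ be obtained by
applying $\psi$ to the coefficients of $P$. Then $P^\psi(y)=j^3fc_0$ and
$(P^\psi)'(y)=j+j^3fc_1$ with $c_0,c_1\in\ft$. Therefore
\[ P^\psi(y+j^2fU)=j^3f\,\bigl(c_0+(1+j^2fc_1)U+U^2Q(U)\bigr) \]
for some $Q\in B[U]$. By Hensel's lemma the last factor has a root $v\in\ft$.
Setting $\psi(y):=y+j^2fv$ extends $\psi$ to $\Lambda[y]$, with
$\psi(a)-a\in j^2f\ft$ for $a\in\Lambda[y]$.

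In particular $\psi(j)=je$ with $e\in1+jf\ft$, and $e$ is a unit. So $\psi$
extends to a homomorphism $\Lambda[y][1/j]\to B[1/j]$. Its source contains $A$
by (\ref{euler}). For $a\in A$ we get
\[ \psi(a)=(je)^{-1}\psi(ja)\in e^{-1}(a+jf\ft)=a+jf\ft . \]
Thus $\psi$ maps $A$ to $B$ and is local.
\end{proof}

\subsection{Lemma} \label{unique}
{\it Let $C$ be a local ring and let $\alpha,\beta:A\to C$ be ring
homomorphisms which agree on $\Lambda$. Suppose that $\beta(j)$ is not a zero
divisor and that $\alpha(y)-\beta(y)\in\beta(j)\fm_C$. Then $\alpha=\beta$.}

\begin{proof}
Put $w:=\alpha(y)-\beta(y)$. Both $\alpha(y)$ and $\beta(y)$ are roots of
$\beta(P)$. Expanding at $\beta(y)$ gives $w(\beta(j)+cw)=0$ for some $c\in C$.
The second factor is $\beta(j)$ times a unit, so $w=0$. Hence $\alpha$ and
$\beta$ agree on $\Lambda[y]$. By (\ref{euler}),
$\beta(j)\alpha(a)=\alpha(ja)=\beta(j)\beta(a)$ for all $a\in A$.
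\end{proof}

\subsection{Lemma} \label{solution}
{\it Let $\fb_n\subset B$ be the ideal generated by all $\psi(a)-\varphi_n(a)$,
$a\in A$. For all large $n$ there is a prime ideal $\fr\supset\fb_n$ of $B$
with $f\notin\fr$ and $\dim B/\fr\ge s+1$.}

\begin{proof}
The norm of $jf$ is a nonzero element of $\Lambda\cap jfA$. Give the $x_i$
values in $pO$ at which this norm does not vanish, and take a prime of $A$ over
the resulting prime of $\Lambda$. We obtain a local $O$-algebra homomorphism
$z:A\to O'$ with $z(jf)\ne0$, where $O'$ is the ring of integers of a finite
extension of $\BQ_p$. Let $\fm'$ be its maximal ideal.

Take $n$ so large that
\[ z(\varphi_n(a))-z(a)\in z(j^3f)\,\fm'\quad\mbox{for }
a\in\{x_1,\ldots,x_s,y,j\}. \]
Extend $z$ to a local homomorphism $\zeta:B\to O'$ by
\[ \zeta(t_i):=\frac{z(\varphi_n(x_i))-z(x_i)}{z(j^3f)}\in\fm' . \]
The homomorphisms $\alpha:=\zeta\psi$ and $\beta:=z\varphi_n$ agree on the
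$x_i$, hence on $\Lambda$. The element $\beta(j)$ is $z(j)$ times a unit. Both
$\alpha(y)$ and $\beta(y)$ are congruent to $z(y)$ modulo $z(j)\fm'$. So
$\alpha=\beta$ by \ref{unique}. Thus the prime $\fq:=\Ker\zeta$ contains
$\fb_n$. It contains neither $f$ nor $\varphi_n(j)$.

Let $\fb'\subset\fb_n$ be the ideal generated by the $s$ elements
$\psi(x_i)-\varphi_n(x_i)$. By continuity, $\psi$ and $\varphi_n$ agree on
$\Lambda$ modulo $\fb'$. In the local ring $C:=B_\fq/\fb'B_\fq$ the element
$\varphi_n(j)$ is a unit and $\psi(y)-\varphi_n(y)$ is not. By \ref{unique}
again, $\psi$ and $\varphi_n$ induce the same map $A\to C$. In other words,
$\fb_nB_\fq=\fb'B_\fq$.

Choose a prime $\fr\subset\fq$ minimal over $\fb_n$. By Krull's theorem it has
height at most $s$. As $B$ is a complete local domain,
$\dim B/\fr\ge(2s+1)-s$.
\end{proof}

\subsection{Proof of Proposition \ref{domain}} \label{endproof}
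Take $n$ and $\fr$ as in \ref{solution}. Put $D:=B/\fr$ and
$T:=O[[t_1,\ldots,t_s]]$. Since $\psi$ is the identity modulo $\ft$, we have
$B/(\fb_n+\ft)=A/\fa_n$, which is finite over $O$. By the complete Nakayama
lemma, $D$ is finite over $T$. As $\dim D\ge s+1=\dim T$, the map $T\to D$ is
injective. So some prime of $D$ lies over the prime $(t_1,\ldots,t_s)$ of $T$.
Consequently
\begin{equation} \label{lying}
p^m\notin\ft D\quad\mbox{for all }m\ge0 .
\end{equation}

In $D$ we have $\varphi_n(a)-a=\psi(a)-a\in f\ft D$ for all $a\in A$. So
$\fa_nD\subset f\ft D$. If $p^mf\in\fa_n$, then $p^mf\in f\ft D$. Now $D$ is a
domain in which $f\ne0$, so $p^m\in\ft D$. This contradicts (\ref{lying}).
\hfill\qedsymbol

\subsection{Proof of Theorem \ref{fixed}}
Let $\fp$ be a minimal prime of $R$ with $p\notin\fp$. We must show that
$f\in\fp$. Choose $a\in\fp$ outside the other minimal primes. These are closed,
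so for large $n$ they do not contain $\varphi_n(a)$. Hence $\varphi_n(\fp)=\fp$
for large $n$. Now apply \ref{domain} to $A=R/\fp$. \hfill\qedsymbol

\section{Proof of Lemmas \ref{noeth}, \ref{descent}, \ref{jordan} and \ref{AC}}
\label{lemmas}

\subsection{Proof of Lemma \ref{noeth}}
Only finitely many finite places of $F_\infty$ ramify in $\Omega$. The inertia
groups of $\Omega/M_\infty$ are trivial above $p$, and are tame, hence
procyclic, elsewhere. So each inertia group $I\subset H$ is topologically
finitely generated, and $H^1(I,\ad^0\bar\rho)$ is finite. Thus the everywhere
unramified classes have finite index in $H^1(H,\ad^0\bar\rho)$. They form a
finite group by ($\mu$). \hfill\qedsymbol

\subsection{Proof of Lemma \ref{descent}}
Put $\gamma_n:=\gamma^{p^n}$.

(a) Fix $i$. The kernel of $\rho^{\univ}\bmod\fm_R^i$ contains $H\cap U$ for
some open normal subgroup $U$ of $\Gal(\Omega/F)$. For large $n$ we have
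$\gamma_n\in U$, and then $\gamma_nh\gamma_n^{-1}h^{-1}\in H\cap U$ for all
$h\in H$. So $\varphi_n$ is the identity modulo $\fm_R^i$.

(b) Put $R_n:=R/\fa_n$ and $r:=\rho^{\univ}\bmod\fa_n$. For a place $u$ of
$\Omega$ above $p$ let $H_u\subset H$ be its decomposition group. We use two
facts.

First, $\Gamma_u$ commutes with $H_u$. Indeed, both are normal in the
decomposition group of $u$ in $\Gal(\Omega/F)$, and their intersection is
trivial.

Second, only scalars in $M_d(R_n)$ commute with $r(H_u)$. Indeed, choose
$h_1,\ldots,h_m\in H_u$ whose images exhaust $\bar\rho(H_u)$, and consider the
map of finite free modules
\[ M_d(R_n)/R_n\to M_d(R_n)^m,\qquad X\mapsto\bigl(Xr(h_i)-r(h_i)X\bigr)_i . \]
By (loc) it is injective modulo the maximal ideal. So it is split injective.

By the definition of $\fa_n$ there is a $g\in GL(d,R_n)$ with
$r(\gamma_nh\gamma_n^{-1})=g\,r(h)g^{-1}$ for all $h\in H$. Taking
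$h\in H_{u_0}$ and using the two facts, we see that $g$ is scalar. So $r$ is
invariant under conjugation by $\gamma_n$, and by continuity under
$\Gamma_{u_0}^{p^n}$. It therefore extends to a continuous representation of
\[ \Gal(\Omega/F_n)=H\rtimes\Gamma_{u_0}^{p^n} \]
which is trivial on the second factor. This extension, still denoted by $r$,
lifts $\bar\rho$, has determinant $\delta$, and ramifies at finitely many
places.

Let $u$ be any place above $p$. By the two facts, $r(\Gamma_u^{p^n})$ consists
of scalars. These reduce to 1 and have trivial $d$-th power, because $\bar\rho$
and $\delta$ are trivial on $\Gal(\Omega/M)$. As $p\nmid d$, they are equal to
1. Finally, $\Gamma_u^{p^n}$ has finite index in the inertia group of $u$ in
$\Gal(\Omega/F_n)$. \hfill\qedsymbol

\subsection{Proof of Lemma \ref{jordan}}
Over any commutative ring the trace of a matrix of finite order is integral
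over $\BZ$. So the finitely many traces of $\rho^{\univ}\bmod\fa_n$ generate a
finite $O$-subalgebra of $R/\fa_n$. This subalgebra is closed and dense, so it
equals $R/\fa_n$.

The ring $(R/\fa_n)[1/p]$ is then a finite product of Artinian local
$\BQ_p$-algebras $C$. The kernel of $GL(d,C)\to GL(d,C/\fm_C)$ is torsion-free,
so a finite subgroup of $GL(d,C)$ embeds in $GL(d,C/\fm_C)$. By Jordan's
theorem it has an abelian normal subgroup of index at most a constant $J(d)$.
Take $N=J(d)!$.

For $d=2$ the projective image is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. In
the first two cases all squares commute. In the other cases all $60$-th powers
are scalar. So $N=60$ works. \hfill\qedsymbol

\subsection{Proof of Lemma \ref{AC}} \label{ACproof}
We use the following case of Corollary 3 of \cite{AC}.

\medskip

{\it Let $L'$ be a totally real number field. Let $\bar r:G_{L'}\to GL(2,k)$ be
totally odd, with $\bar r(G_{L'(\zeta_p)})$ adequate. If $p=5$, suppose that the
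projective image of $\bar r$ is not $PGL(2,\BF_5)$. Then a lift of $\bar r$ to
a ring in $\cC$ which ramifies at only finitely many places, none of them above
$p$, has finite image.}

\medskip

We may enlarge $k$. An absolutely irreducible subgroup of $GL(2,k)$ is then
adequate if $p\ge7$, by the appendix to \cite{Th}. It is also adequate if its
order is prime to $p$, directly from the definition.

Let $r$ be an almost unramified lift of the representation $\bar r$ of
\ref{AC}. For each $v|p$ choose a finite Galois extension $E_v/L_v$ over which
$r$ is unramified. By Lemma 4.1.2 of \cite{CHT} there is a finite Galois
extension $L'/L$ which has the completions $E_v$, is split at the real places,
and is linearly disjoint from $L(\bar r,\zeta_p)$. The statement above applies
to $r|_{G_{L'}}$. So $r$ has finite image. \hfill\qedsymbol

\section{Proof of Theorem \ref{relations} and Corollary \ref{nonfree}}
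\label{last}

\subsection{} \label{ring}
We keep the notation of \ref{ozaki} and assume that $\mu(K)=0$. Then
$H^1(G,\BF_p)$ is finite, by the argument used for Lemma \ref{noeth}. We may
assume that $h^2(W)$ is finite.

By a theorem of Tate (\cite{Se}, \S6), after enlarging $k$ the map
$G_F\to\Delta$ lifts to $\bar\rho:G_F\to GL(2,k)$. Its image $\Delta'$ has
order prime to $p$. It is totally odd because $K$ is totally complex. A
subgroup of $\Delta'$ with non-cyclic projective image is absolutely
irreducible, and images in $\Delta'$ do not change under pro-$p$ extensions of
the base field. So by (\ref{noncyclic}) the restriction of $\bar\rho$ to
$G_{F_\infty}$ satisfies all the hypotheses of Theorem \ref{main}.

Let $L/K_\infty$ be the extension with group $G$. Put $K':=F(\bar\rho)$ and
$\Pi:=\Gal(LK'/F_\infty)$. Then $\Pi$ is an extension of $\Delta'$ by $G$, and
$\Gal(LK'/K_\infty)=G\times\Gal(K'/K)$. Hence
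\[ H^i(\Pi,W)=(H^i(G,\BF_p)\otimes W)^\Delta . \]
Let $R_0$ be the universal deformation ring of $\bar\rho|_\Pi$ with
Teichm\"uller determinant. It is the quotient of a power series ring over $O$
in $h^1(W)$ variables by at most $h^2(W)$ relations (\cite{Ma}, \S1.6;
\cite{Boe}).

The group $\Delta'$ lifts to $GL(2,O)$, which gives a homomorphism $R_0\to O$.
Let $\fp$ be a minimal prime inside its kernel and put $A:=R_0/\fp$. Then $A$
is a domain of characteristic 0 and
\begin{equation} \label{lower}
\dim A/pA\ge h^1(W)-h^2(W).
\end{equation}
Let $\rho:\Pi\to GL(2,A)$ be the corresponding representation.

\subsection{Lemma} \label{sign}
{\it There is a character $\eta:\Pi\to\{\pm1\}$ such that
$\rho(\pi g\pi^{-1})=\rho(g)^{\eta(\pi)}$ for all $\pi\in\Pi$ and $g\in G$.}

\begin{proof}
Let $E$ be an algebraic closure of $\Frac A$. The pro-$p$ group
$\rho(G)\subset SL(2,A)$ embeds in $PGL(2,E)$. We may assume that it is
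nontrivial.

Theorem \ref{main} applies to $\rho$. If the projective image is finite, then
$\rho(G)$ is a finite subgroup of odd order of $PGL(2,E)$. It is therefore
cyclic and lies in a maximal torus $\mathbf T$. If $\rho$ is induced, its
projective image normalizes a maximal torus $\mathbf T$. Every element of
$\rho(G)$ is a square in $\rho(G)$, so again $\rho(G)\subset\mathbf T$.

In both cases $\mathbf T$ is the centralizer of $\rho(G)$, since $\rho(G)$ has
no element of order 2. So $\Pi$ normalizes $\mathbf T$ and acts on it through
$\{\pm1\}$.
\end{proof}

\subsection{Proof of Theorem \ref{relations}}
The tangent space of $A/pA$ is a subspace of $H^1(\Pi,W)=\Hom_\Delta(G,W)$. Its
elements are homomorphisms which factor through $\rho(G)$. By \ref{sign} they
take values in the $\eta$-eigenspace of $W$. This eigenspace is zero or is one
of the summands $\varepsilon$. Hence
$\dim A/pA\le\max_\varepsilon h^1(\varepsilon)$. Now use (\ref{lower}).
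\hfill\qedsymbol

\subsection{Proof of Corollary \ref{nonfree}}
Take $S=\emptyset$ and suppose that $G=G(K)$ is free. Its abelianization is a
finitely generated torsion module over the Iwasawa algebra, and it has no
$p$-torsion. So $\mu(K)=0$. Since $h^2(W)=0$, Theorem \ref{relations} gives
\begin{equation} \label{upper}
h^1(W)\le\max_\varepsilon h^1(\varepsilon).
\end{equation}
By class field theory we have a map $\Hom(\Cl(K),\BF_p)\to H^1(G,\BF_p)$. Its
kernel comes from $\Gal(K_\infty/K)$, so $\Delta$ acts trivially on it. The
irreducible summands of $W$ are nontrivial. Hence $h^1(V)>0$ for each such
summand $V$ which occurs in $\Cl(K)\otimes k$. By assumption this happens for
an irreducible $V$ of dimension $\ge2$, or for two distinct characters. Both
cases contradict (\ref{upper}).

Now suppose that $G(K'')=\Gal(L''/K''_\infty)$ is free. It has index prime to
$p$ in $\Gal(L''/K_\infty)$, so the latter group has $p$-cohomological
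dimension $\le1$. Its maximal pro-$p$ quotient is therefore free. This quotient
is $G(K)$, because the inertia groups of $L''/K_\infty$ have order prime to
$p$. This contradicts the first part. \hfill\qedsymbol

\end{document}
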